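\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fN}{\mathfrak N}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Endpoint bounds for families of homogeneous curves]{Maximal functions associated with families of homogeneous curves: endpoint bounds for $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
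We study the suprema over $u\in U$ of the maximal function and the Hilbert transform along $(t,ut^2)$, and along other non-flat homogeneous curves. For $1<p<2$ and arbitrary $U\subset(0,\infty)$ we determine their $L^{p,1}\to L^{p,\infty}$ norms up to constants. We remove the logarithmic factors from the $L^p$ bounds of Guo, Roos, Seeger and Yung, and we characterize strong and weak type for sets built from convex sequences. For $4/3<p<2$ we show that restricted weak type need not improve to weak type. The same example answers, for these $p$, a question of Seeger, Tao and Wright on circular means.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix $b>1$ and real numbers $c_\pm\ne0$, and set $\gamma_b(t)=c_\pm|t|^b$ for $\pm t\ge0$. With the curve $(t,u\gamma_b(t))$, $u>0$, one associates the operators
\begin{align*}
M^{(u)}f(x)&=\sup_{R>0}\frac1R\int_0^R|f(x-(t,u\gamma_b(t)))|\,dt,\\
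H^{(u)}f(x)&=p.v.\int_\R f(x-(t,u\gamma_b(t)))\,\frac{dt}t,
\end{align*}
acting on Schwartz functions on $\R^2$. Given a nonempty set $U\subset(0,\infty)$, our objects of study are
\[
\cM^Uf=\sup_{u\in U}M^{(u)}f,\qquad \cH^Uf=\sup_{u\in U}|H^{(u)}f|.
\]
Implicit constants may depend on $p$, $b$ and $c_\pm$, but never on $U$.

The range $p>2$ is well understood. Marletta and Ricci \cite{MR} proved that $\cM^U$ is then always bounded on $L^p$. Guo, Roos, Seeger and Yung \cite[Theorem 1.1]{GRSY1} proved that
\begin{equation}\label{plarge}
\|\cH^U\|_{L^p\to L^p}\approx\sqrt{\log\fN(U)},\qquad 2<p<\infty,
\end{equation}
where $\fN(U)=1+\#\{n\in\Z:[2^n,2^{n+1}]\cap U\ne\emptyset\}$.

For $p\le2$ the fine structure of $U$ matters. Write $N(E,\delta)$ for the least number of intervals of length $\delta$ which cover $E$, and put
\[
\cK_p(U,\delta)=\delta^{1-\frac1p}\sup_{r>0}N(r^{-1}U\cap[1,2],\delta)^{\frac1p},\qquad
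\cK_p^*(U)=\sup_{0<\delta\le1}\cK_p(U,\delta).
\]
In \cite{GRSY2} the same authors showed that for $1<p\le2$
\begin{equation}\label{known}
\cK_p^*(U)\lc\|\cM^U\|_{L^p\to L^p}\lc\sum_{\ell\ge1}\ell^{7(\frac2p-1)}\cK_p(U,2^{-\ell}),
\end{equation}
and that the same holds for $\cH^U$ after adding $\sqrt{\log\fN(U)}$ to both bounds. This identifies the critical exponent $p_{\rm cr}(U)=\inf\{p>1:\cK^*_p(U)<\infty\}$. It gives no upper bound at $p=p_{\rm cr}(U)$ in the standard examples, for which $\cK_p(U,\delta)\approx1$. We are not aware of any later improvement of \eqref{known}.

Our first theorem is an endpoint result with matching upper and lower bounds, valid for every $U$.

\begin{thm}\label{rwt}
Let $1<p<2$. Then
\begin{align*}
\|\cM^U\|_{L^{p,1}\to L^{p,\infty}}&\approx\cK_p^*(U),\\
\|\cH^U\|_{L^{p,1}\to L^{p,\infty}}&\approx\cK_p^*(U)+\sqrt{\log\fN(U)}.
\end{align*}
\end{thm}

The second theorem removes the logarithmic factors from \eqref{known}.

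\begin{thm}\label{strong}
Let $1<p<2$.

(i) We have
\begin{align*}
\|\cM^U\|_{L^p\to L^p}&\lc\sum_{\ell\ge0}\cK_p(U,2^{-\ell}),\\
\|\cH^U\|_{L^p\to L^p}&\lc\sum_{\ell\ge0}\cK_p(U,2^{-\ell})+\sqrt{\log\fN(U)}.
\end{align*}

(ii) Both operator norms are $\lc\fN(U)^{1/p}\big(\sum_{\ell\ge0}\cK_p(U,2^{-\ell})^{p'}\big)^{1/p'}$.
\end{thm}

For a class of regular sets we also obtain the strong and weak type norms. For $\ell\ge0$ and $n\in\Z$, divide $[2^n,2^{n+1})$ into $2^\ell$ equal half-open intervals, and let $\cI_{\ell,n}$ consist of those which meet $U$. Then
\begin{equation}\label{KI}
2^{-\ell(p-1)}\sup_n\#\cI_{\ell,n}\approx\cK_p(U,2^{-\ell})^p.
\end{equation}
Let $\cI_\ell=\bigcup_n\cI_{\ell,n}$ and $\cI=\bigcup_\ell\cI_\ell$. For a weight $w:\cI\to[0,\infty)$ define
\[
\Lambda_p(U,w)=\sup_{\kappa\in\R}\Big(\sum_{\ell\ge0}2^{-\ell(p-1)}\sum_{I\in\cI_{\ell,\lfloor\kappa-(b-1)\ell\rfloor}}w(I)^p\Big)^{1/p},
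\]
and set $\Lambda_p(U)=\Lambda_p(U,1)$. Call $U$ \emph{blockwise convex} if each nonempty set $U\cap[2^n,2^{n+1})$ can be listed as a finite or infinite strictly monotone sequence $u_1,u_2,\dots$ with $|u_{i+1}-u_i|$ nonincreasing.

\begin{thm}\label{convex}
Let $1<p<2$ and let $U$ be blockwise convex. Then
\[
\|\cM^U\|_{L^p\to L^p}\approx\Lambda_p(U),\qquad \|\cM^U\|_{L^p\to L^{p,\infty}}\approx\cK^*_p(U).
\]
The same holds for $\cH^U$, with $\sqrt{\log\fN(U)}$ added to the right hand sides.
\end{thm}

For $p>4/3$ the convexity hypothesis cannot be dropped, and $L^{p,1}$ cannot be replaced by $L^p$ in Theorem \ref{rwt}.

\begin{thm}\label{counter}
Let $4/3<p<2$. There is a countable compact set $U\subset[1,2]$ with $N(U,\delta)\lc\delta^{1-p}$ for $0<\delta\le1$, so that $\cK_p^*(U)$ and $\Lambda_p(U)$ are finite, for which neither $\cM^U$ nor $\cH^U$ is of weak type $(p,p)$. The circular maximal operator in $\R^2$ with set of radii $U$ is not of weak type $(p,p)$ either.
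\end{thm}

Seeger, Tao and Wright \cite[after Proposition 1.4]{STW} asked whether the critical covering condition alone implies weak type for spherical maximal operators. The last assertion gives a negative answer in the plane when $4/3<p<2$.

Let us apply these results to the examples in \cite{GRSY2}, at $p=p_{\rm cr}(U)$. Let $S_a=\{1+i^{-a}:i\ge2\}$ with $a>0$, so that $p=\frac{2+a}{1+a}$. Both $\cM^{S_a}$ and $\cH^{S_a}$ are bounded on $L^p$. For $U=\bigcup_{k\in\Z}2^kS_a$ the operator $\cM^U$ is of weak type but not of strong type. Next let $\mathcal C\subset[1,2]$ be a self-similar Cantor set with $N(\mathcal C,\delta)\approx\delta^{-\beta}$, $0<\beta<1$, so that $p=1+\beta$. Then $\cM^{\mathcal C}$ and $\cH^{\mathcal C}$ are of restricted weak type. We do not know whether they are of weak type, or whether Theorem \ref{counter} extends to $1<p\le4/3$.

All our strong type bounds come from the following more precise statement. Call $w:\cI\to(0,\infty)$ \emph{admissible} if $\sum_{I\ni u}w(I)^{-p'}\le1$ for every $u\in U$.

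\begin{thm}\label{weights}
Let $1<p<2$. For every $U$ and every admissible $w$,
\[
\Lambda_p(U)\lc\|\cM^U\|_{L^p\to L^p}\lc\Lambda_p(U,w).
\]
The same holds for $\cH^U$, with $\sqrt{\log\fN(U)}$ added to both bounds.
\end{thm}

The closest earlier results concern spherical means; see \cite{SWW95,SWW97,STW} and the survey \cite{RS}. Theorems \ref{rwt}, \ref{convex} and \ref{weights} are counterparts of Proposition 1.4, Theorems I and II, and Proposition 1.2 of \cite{STW}, respectively. From that paper we take the idea of grouping Littlewood--Paley pieces into larger boxes in order to gain from $L^2$ estimates. There the boxes are Whitney cubes. Our operators involve two independent dilations, so we need rectangles of all shapes. We select them by a stopping time, in the spirit of the atomic decomposition of Chang and Fefferman \cite{CF} and of Journ\'e's covering lemma \cite{J}. A rectangle enlarged in only one direction gives no gain for a single curve. The gain comes instead from the overlap of curves with nearby parameters.

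\emph{Structure of the paper.} In \S\ref{sec:red} the strong type bounds are reduced to Proposition \ref{main}. The stopping time is constructed in \S\ref{sec:stop}, and the proposition is proved in \S\ref{sec:proof}. The upper bounds in Theorems \ref{rwt} and \ref{convex} are derived in \S\ref{sec:weak}. All lower bounds, including Theorem \ref{counter}, are proved in \S\ref{sec:lower}.

\section{Basic reductions}\label{sec:red}

We call operators $T^u_{j,\ell}$, indexed by $u>0$, $j\in\Z$ and $\ell\ge1$, a \emph{standard family} if $T^u_{j,\ell}$ has the Fourier multiplier $m_\ell(2^{-j}\xi_1,2^{-jb}u\xi_2)$, where
\[
m_\ell(\xi)=a_\ell(2^{-\ell}\xi)\int e^{-i(t\xi_1+\gamma_b(t)\xi_2)}\chi(t)\,dt.
\]
Here $\chi$ is smooth and supported in $\{1/2\le|t|\le2\}$. The $a_\ell$ are supported in a fixed compact subset of $\{\xi_1\xi_2\ne0\}$, and each of their derivatives is bounded uniformly in $\ell$. Van der Corput's lemma gives
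\begin{equation}\label{vdc}
\|m_\ell\|_\infty\lc2^{-\ell/2}.
\end{equation}

Let $M^{\rm str}$ be the strong maximal operator. We use the following facts from \cite[\S2]{GRSY2}. There are standard families $A^u_{j,\ell}$, $T^u_{j,\ell,\pm}$ and operators $S^{(u)}$ such that
\begin{align}
M^{(u)}f&\lc M^{\rm str}f+\sum_{\ell\ge1}\sup_j|A^u_{j,\ell}f|\qquad(f\ge0),\label{decM}\\
H^{(u)}f&=S^{(u)}f+\sum_\pm\sum_{\ell\ge1}\sum_jT^u_{j,\ell,\pm}f.\label{decH}
\end{align}
Moreover, by \cite[Lemma 2.1]{GRSY2}, which rests on \cite[Theorem 2.2]{GRSY1},
\begin{equation}\label{Su}
\big\|\sup_{u\in U}|S^{(u)}f|\big\|_p\lc\sqrt{\log\fN(U)}\,\|f\|_p,\qquad1<p\le2.
\end{equation}

Fix a standard family. For $I\in\cI_\ell$ write $\ell(I)=\ell$, and if $\ell\ge1$ let $\hat I\in\cI_{\ell-1}$ be the interval containing $I$. For $u\in U$ let $I_\ell(u)\in\cI_\ell$ be the interval containing $u$. Put
\[
\cT_If=\sup_{u\in I}\Big(\sup_j|T^u_{j,\ell(I)}f|+\Big|\sum_jT^u_{j,\ell(I)}f\Big|\Big),\qquad
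\cT f=\sup_{u\in U}\sum_{\ell\ge1}\cT_{I_\ell(u)}f.
\]
By \eqref{decM}--\eqref{Su}, it suffices to prove for $\cT$ the upper bounds claimed for $\cM^U$. To apply these operators to general $L^p$ functions, we tacitly restrict $j$ to a finite set. No constant will depend on this set, so Fatou's lemma removes the restriction for Schwartz functions.

\begin{prop}\label{main}
Let $1<p<2$, and suppose that $w:\cI\to[0,\infty)$ satisfies
\begin{equation}\label{slow}
w(I)\le2^{(p-1)/4}w(\hat I)\quad\text{whenever }\ell(I)\ge1.
\end{equation}
Then
\[
\sum_{\ell\ge1}\big\|\sup_{I\in\cI_\ell}w(I)\cT_If\big\|_p^p\lc\Lambda_p(U,w)^p\|f\|_p^p.
\]
\end{prop}

This implies the upper bounds in Theorem \ref{weights}. Indeed, given an admissible $w$, let
\[
\tilde w(I)=\min_{J\in\cI,\ J\supset I}2^{(p-1)(\ell(I)-\ell(J))/4}w(J).
\]
Then $\tilde w\le w$, and $\tilde w$ satisfies \eqref{slow}. Summing a geometric series gives $\sum_{I\ni u}\tilde w(I)^{-p'}\lc1$. By H\"older's inequality,
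\[
(\cT f)^p\lc\sum_{\ell\ge1}\big(\sup_{I\in\cI_\ell}\tilde w(I)\cT_If\big)^p,
\]
and the proposition applies. Note also that $\Lambda_p(U,w)\ge1$.

Theorem \ref{strong} follows in turn. Write $\cK_\ell=\cK_p(U,2^{-\ell})$, and assume that the sum in question is finite. For (i) take $w=(\Sigma/\cK_\ell)^{1/p'}$ on $\cI_\ell$, where $\Sigma=\sum_\ell\cK_\ell$. This weight is admissible, and $\Lambda_p(U,w)\lc\Sigma$ by \eqref{KI}. For (ii) take $w=\Sigma/\cK_\ell$ on $\cI_\ell$, where now $\Sigma=(\sum_\ell\cK_\ell^{p'})^{1/p'}$. For each $\kappa$ only $O(\fN(U))$ values of $\ell$ contribute to the sum defining $\Lambda_p(U,w)^p$, and each contributes $O(\Sigma^p)$.

We next reduce Proposition \ref{main} to a square function estimate. Let
\[
G_\ell f=\Big(\sum_j\sum_{I\in\cI_\ell}\frac{w(I)^2}{|I|}\int_I|T^u_{j,\ell}f|^2\,du\Big)^{1/2}.
\]
It is enough to prove, for every standard family, that
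\begin{equation}\label{sq}
\sum_{\ell\ge1}\|G_\ell f\|_p^p\lc\Lambda_p(U,w)^p\|f\|_p^p.
\end{equation}
To see this, use $\sup_I|g|^2\lc|I|^{-1}\int_I(|g|^2+|I|^2|g'|^2)\,du$ in the variable $u$. We have $|I|\le2^{-\ell}u$ for $u\in I\in\cI_\ell$, and $2^{-\ell}u\partial_uT^u_{j,\ell}$ is a sum of two standard families. This takes care of the supremum in $j$. For the sum in $j$, regard $(T^u_{j,\ell}f)_u$ as a function with values in the Hilbert space $L^2(\sum_{I\in\cI_\ell}w(I)^2|I|^{-1}\one_I\,du)$. Its Fourier transform is supported where $|\xi_1|\approx2^{j+\ell}$. By the Hilbert space valued Littlewood--Paley inequality, the $L^p$ norm of the sum over $j$ is $\lc\|G_\ell f\|_p$.

Finally we index the pieces by their frequencies. For fixed $\ell$ the map
\[
(j,n)\mapsto k=(k_1,k_2)=(j+\ell,\lfloor jb\rfloor+\ell-n)
\]
is a bijection of $\Z^2$. Its inverse is given by $j=k_1-\ell$ and
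\begin{equation}\label{nkl}
n=n(k,\ell)=\lfloor bk_1-k_2-(b-1)\ell\rfloor.
\end{equation}
Let $u\in[2^n,2^{n+1})$ and $s=2^{\lfloor jb\rfloor-jb-n}u\in(1/2,2)$. In the rescaled coordinates $(2^{k_1}x_1,2^{k_2}x_2)$ the operator $T^u_{j,\ell}$ has the multiplier $m_\ell(2^\ell\xi_1,2^\ell s\xi_2)$. Its kernel $K_s$ in these coordinates therefore satisfies
\begin{equation}\label{kernel}
|K_s(x)|\lc\int_{-2}^2\big(1+|x-2^\ell(t,s\gamma_b(t))|\big)^{-20}dt.
\end{equation}
Let $P_k$ have the multiplier $\psi(2^{-k_1}\xi_1)\psi(2^{-k_2}\xi_2)$, where $\psi\in C_c^\infty(\R\setminus\{0\})$ equals $1$ on so large a set that $T^u_{j,\ell}=T^u_{j,\ell}P_k$ for these $u$. Then $G_\ell f=(\sum_k(G_{k,\ell}P_kf)^2)^{1/2}$, where
\[
G_{k,\ell}g=\Big(\sum_{I\in\cI_{\ell,n(k,\ell)}}\frac{w(I)^2}{|I|}\int_I|T^u_{k_1-\ell,\ell}\,g|^2\,du\Big)^{1/2}.
\]

\section{A stopping time decomposition}\label{sec:stop}

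Let $\cD_k$ be the grid of dyadic rectangles of dimensions $2^{-k_1}\times2^{-k_2}$. For $R\in\cD_k$ and a pair $\sigma=(\sigma_1,\sigma_2)$ of nonnegative integers, let $R^{\sigma}$ be the rectangle in $\cD_{k-\sigma}$ containing $R$. Put $|\sigma|=\sigma_1+\sigma_2$. The average of a function $h$ over $Q$ is denoted by $\av hQ$.

Fix $1<p<2$ and $f\in L^p$. For $R\in\cD_k$ let $c_R=\sup_R|P_kf|$, and set
\[
F=\Big(\sum_Rc_R^2\one_R\Big)^{1/2},\qquad h=F^{p/2},\qquad\alpha=\frac{2(2-p)}p\in(0,2).
\]
We disregard the rectangles $R$ with $c_R=0$. If $\tilde P_k$ is a wider version of $P_k$, then $c_R\one_R$ is dominated by the iterated one-dimensional maximal function of $\tilde P_kf$. So the Fefferman--Stein and Littlewood--Paley inequalities give
\begin{equation}\label{hL2}
\|h\|_2^2=\|F\|_p^p\lc\|f\|_p^p.
\end{equation}
Since $h^\alpha=F^{2-p}$, Jensen's inequality gives
\begin{equation}\label{energy}
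\sum_Rc_R^2|R|\av hR^{-\alpha}\le\sum_Rc_R^2\int_RF^{p-2}=\|h\|_2^2.
\end{equation}

Let $D\ge5$ be an integer, to be chosen depending only on $p$. Call a dyadic rectangle $Q$ \emph{terminal} if
\[
\av h{Q^{(D,0)}}\le\tfrac14\av hQ\quad\text{and}\quad\av h{Q^{(0,D)}}\le\tfrac14\av hQ.
\]
The next lemma plays the role of Journ\'e's lemma.

\begin{lem}\label{pack}
We have $\sum_{Q\text{ terminal}}|Q|\av hQ^2\le4D^2\|h\|_2^2$.
\end{lem}

\begin{proof}
Let $E^{(i)}_l$ be the averaging operator over dyadic intervals of length $2^{-l}$ in the variable $x_i$, and let
\[
\Delta_k=(E^{(1)}_{k_1}-E^{(1)}_{k_1-D})(E^{(2)}_{k_2}-E^{(2)}_{k_2-D}).
\]
On a terminal rectangle $Q\in\cD_k$ we have, since $h\ge0$,
\[
\Delta_kh=\av hQ-\av h{Q^{(D,0)}}-\av h{Q^{(0,D)}}+\av h{Q^{(D,D)}}\ge\tfrac12\av hQ.
\]
Each $\Delta_k$ is a sum of $D^2$ mutually orthogonal double martingale differences, and each such difference occurs for $D^2$ values of $k$. Hence $\sum_k\|\Delta_kh\|_2^2=D^2\|h\|_2^2$, and the lemma follows.
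\end{proof}

Given $R$, define a chain $R=R_0\subset R_1\subset\cdots$ as follows. If $R_i$ is terminal, stop. Otherwise let $R_{i+1}$ be one of $R_i^{(D,0)}$, $R_i^{(0,D)}$ on which the average of $h$ exceeds $\frac14\av h{R_i}$. Then
\begin{equation}\label{chain}
|R_i|=2^{Di}|R|,\qquad\av h{R_i}\ge4^{-i}\av hR>0.
\end{equation}
On the other hand $\av h{R_i}\le2^{-Di/2}|R|^{-1/2}\|h\|_2$. Since $D\ge5$, the chain stops. Write its last member as $R^{\sigma(R)}$, and define
\[
f_{k,\sigma}=\sum_{R\in\cD_k:\ \sigma(R)=\sigma}\one_RP_kf.
\]
Thus $P_kf=\sum_\sigma f_{k,\sigma}$. Note that this decomposition does not depend on $\ell$.

\begin{lem}\label{atoms}
(i) For each $\sigma$,
\[
\sum_k\sum_{Q\in\cD_{k-\sigma}}|Q|^{1-p/2}\|f_{k,\sigma}\|_{L^2(Q)}^p\lc_D2^{2|\sigma|/D}\|f\|_p^p.
\]

(ii) If $q\ge1$, $\ell\ge1$ and $|\sigma(R)|>\ell$, then
\[
\av{h^q}{R^{(\ell,\ell)}}^{1/q}\gc_D2^{-\ell(1/q+2/D)}\av hR.
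\]
\end{lem}

\begin{proof}
(i) Only terminal rectangles $Q$ with $\av hQ>0$ contribute, and each of them occurs for one value of $k$. By H\"older's inequality the sum is at most
\[
\Big(\sum_{Q\text{ terminal}}|Q|\av hQ^2\Big)^{1-p/2}\Big(\sum_{R:\ \sigma(R)=\sigma}c_R^2|R|\av h{R^\sigma}^{-\alpha}\Big)^{p/2}.
\]
By \eqref{chain}, $\av h{R^\sigma}\ge2^{-2|\sigma|/D}\av hR$ in the second sum. Now use Lemma \ref{pack}, \eqref{energy}, \eqref{hL2}, and $\alpha p/2=2-p<1$.

(ii) Let $i=\lfloor\ell/D\rfloor$. Then $R_i$ is defined, $R_i\subset R^{(\ell,\ell)}$, and $|R_i|\ge2^{-\ell-D}|R^{(\ell,\ell)}|$. Hence $\av{h^q}{R^{(\ell,\ell)}}\ge2^{-\ell-D}\av h{R_i}^q$, and \eqref{chain} applies.
\end{proof}

\section{Proof of Proposition \ref{main}}\label{sec:proof}

We prove \eqref{sq}. Write $\Lambda=\Lambda_p(U,w)$, $\tau=(p-1)(2-p)/4$, and
\[
\omega_{\ell,n}=2^{-\ell(p-1)}\sum_{I\in\cI_{\ell,n}}w(I)^p.
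\]
Note that $\omega_{\ell,n}\le\Lambda^p$. Choose $q\in(1,2)$ and $D\ge5$ so that
\begin{equation}\label{choice}
\frac1q-\frac12\le\frac\tau4,\qquad\frac2D\le\frac\tau4.
\end{equation}

For $\ell\ge1$, $0\le\nu\le\ell$ and $J\in\cI_{\ell-\nu,n}$ let
\[
W_{J,\ell}=\Big(\sum_{I\in\cI_\ell,\ I\subset J}w(I)^2\Big)^{1/2}.
\]
By \eqref{slow},
\[
W_{J,\ell}^p\le\big(2^{\nu(p-1)/4}w(J)\big)^{p(1-p/2)}\Big(\sum_{I\in\cI_\ell,\ I\subset J}w(I)^p\Big)^{p/2}.
\]
We sum in $J$ using H\"older's inequality. Since $(1-\frac p2)(p-1)(1-\frac p4)\ge\tau$, we get
\begin{equation}\label{cluster}
2^{-\ell(p-1)}\sum_{J\in\cI_{\ell-\nu,n}}W_{J,\ell}^p\le2^{-\tau\nu}\,\omega_{\ell-\nu,n}^{1-p/2}\,\omega_{\ell,n}^{p/2}.
\end{equation}

\begin{lem}\label{single}
Let $\nu=\max(\sigma_1,\sigma_2)\le\ell$ and $n=n(k,\ell)$. Then
\[
\|G_{k,\ell}g\|_p^p\lc2^{-\tau\nu}\,\omega_{\ell-\nu,n}^{1-p/2}\,\omega_{\ell,n}^{p/2}\sum_{Q\in\cD_{k-\sigma}}|Q|^{1-p/2}\|g\|_{L^2(Q)}^p.
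\]
\end{lem}

\begin{proof}
For $J\in\cI_{\ell-\nu,n}$ define $G^Jg$ in the same way as $G_{k,\ell}g$, but summing only over $I\subset J$. Then $(G_{k,\ell}g)^p\le\sum_J(G^Jg)^p$. By \eqref{cluster} it suffices to show that
\begin{equation}\label{GJ}
\|G^Jg\|_p\lc2^{-\ell/p'}W_{J,\ell}\Big(\sum_{Q\in\cD_{k-\sigma}}|Q|^{1-p/2}\|g\|_{L^2(Q)}^p\Big)^{1/p}.
\end{equation}
This is an estimate from $\ell^p(L^2)$ to Hilbert space valued $L^p$ for a linear operator. By interpolation we need only consider $p=2$ and $p=1$. The case $p=2$ follows from \eqref{vdc}.

For $p=1$ we may assume that $g$ is supported in one rectangle $Q$. We pass to the coordinates of \eqref{kernel}. Then $Q$ has dimensions $2^{\sigma_1}\times2^{\sigma_2}$, so it has diameter $O(2^\nu)$ and area at least $2^\nu$. As $u$ ranges over $J$, the parameter $s$ stays within $2^{\nu-\ell}$ of some $s_0$. Hence $2^\ell(t,s\gamma_b(t))$ stays within $O(2^\nu)$ of $\Gamma(t)=2^\ell(t,s_0\gamma_b(t))$ for $|t|\le2$.

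Let $V$ be the $C2^\nu$-neighborhood of $Q+\Gamma([-2,2])$, with $C$ a large constant. Then $|V|\lc2^{\ell+\nu}$. By the Cauchy--Schwarz inequality and the case $p=2$,
\[
\int_VG^Jg\lc2^{(\ell+\nu)/2}2^{-\ell/2}W_{J,\ell}\|g\|_2\le W_{J,\ell}|Q|^{1/2}\|g\|_2.
\]
For $x\notin V$ and $y\in Q$, \eqref{kernel} gives
\[
|K_s(x-y)|\lc\int_{-2}^2(1+|x-y-\Gamma(t)|)^{-20}dt,
\]
uniformly for $u\in J$. Thus $\int_{\R^2\setminus V}G^Jg\lc W_{J,\ell}\|g\|_1\le W_{J,\ell}|Q|^{1/2}\|g\|_2$. This proves \eqref{GJ}.
\end{proof}

Now let $g_{k,\ell}=\sum_{|\sigma|>\ell}f_{k,\sigma}$. We have $G_\ell f\le\sum_{|\sigma|\le\ell}Y_{\ell,\sigma}+Z_\ell$, where
\[
Y_{\ell,\sigma}=\Big(\sum_k(G_{k,\ell}f_{k,\sigma})^2\Big)^{1/2},\qquad
Z_\ell=\Big(\sum_k(G_{k,\ell}g_{k,\ell})^2\Big)^{1/2}.
\]

\subsection*{Short chains}
Fix $\sigma$ and let $\nu=\max(\sigma_1,\sigma_2)\ge|\sigma|/2$. By \eqref{nkl} and the definition of $\Lambda$, for each $k$,
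\[
\sum_{\ell\ge\nu}\omega_{\ell,n(k,\ell)}\le\Lambda^p,\qquad\sum_{\ell\ge\nu}\omega_{\ell-\nu,n(k,\ell)}\le\Lambda^p.
\]
Here one takes $\kappa=bk_1-k_2$ for the first sum and $\kappa=bk_1-k_2-(b-1)\nu$ for the second. We use $\ell^p\subset\ell^2$ in $k$, Lemma \ref{single}, H\"older's inequality in $\ell$, and finally Lemma \ref{atoms}(i) and \eqref{choice}. This gives
\begin{align*}
\sum_{\ell\ge\max(1,|\sigma|)}\|Y_{\ell,\sigma}\|_p^p&\lc2^{-\tau|\sigma|/2}\Lambda^p\sum_k\sum_{Q\in\cD_{k-\sigma}}|Q|^{1-p/2}\|f_{k,\sigma}\|_{L^2(Q)}^p\\
&\lc2^{-\tau|\sigma|/4}\Lambda^p\|f\|_p^p.
\end{align*}
By Minkowski's inequality in $\ell^p(L^p)$ we may sum over $\sigma$. So the terms $Y_{\ell,\sigma}$ contribute $O(\Lambda^p\|f\|_p^p)$ to \eqref{sq}.

\subsection*{Long chains}
Here we use a weighted $L^2$ estimate. We may assume that $h\ne0$. Let $h_*=(M^{\rm str}h^q)^{1/q}$. Since $q<2$ we have $\|h_*\|_2^2\lc\|f\|_p^p$. By H\"older's inequality,
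\begin{equation}\label{holder}
\|Z_\ell\|_p^p\le\Big(\sum_k\int(G_{k,\ell}g_{k,\ell})^2h_*^{-\alpha}\Big)^{p/2}\|h_*\|_2^{2-p}.
\end{equation}
Let $W=\sup_n(\sum_{I\in\cI_{\ell,n}}w(I)^2)^{1/2}$. By \eqref{cluster} with $\nu=\ell$,
\begin{equation}\label{W}
W^p\le2^{\ell(p-1-\tau)}\Lambda^p.
\end{equation}

Fix $k$ and identify the grid $\cD_{k-(\ell,\ell)}$ with $\Z^2$. For $Q,Q'$ in this grid let $d=d(Q,Q')$ be one plus the distance between the corresponding lattice points. Then
\[
\|G_{k,\ell}(g\one_Q)\|_{L^2(Q')}\lc2^{-\ell/2}Wd^{-10}\|g\|_{L^2(Q)}.
\]
For bounded $d$ this follows from \eqref{vdc}. For large $d$ it follows from \eqref{kernel}: after rescaling, $Q$ and $Q'$ are squares of side $2^\ell$, and $|K_s|\lc(2^\ell d)^{-20}$ on $Q'-Q$. Moreover $h_*\gc d^{-2}\av{h^q}Q^{1/q}$ on $Q'$, because $Q\cup Q'$ lies in a rectangle of area $O(d^2|Q|)$. Since $\alpha<2$,
\[
\|h_*^{-\alpha/2}G_{k,\ell}(g\one_Q)\|_{L^2(Q')}\lc2^{-\ell/2}Wd^{-8}\av{h^q}Q^{-\alpha/(2q)}\|g\|_{L^2(Q)}.
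\]
Take $g=g_{k,\ell}$ and sum over those $Q$ on which $g_{k,\ell}$ does not vanish identically. Young's inequality on $\Z^2$ and Lemma \ref{atoms}(ii) give
\begin{align*}
\int(G_{k,\ell}g_{k,\ell})^2h_*^{-\alpha}&\lc2^{-\ell}W^2\sum_Q\av{h^q}Q^{-\alpha/q}\|g_{k,\ell}\|_{L^2(Q)}^2\\
&\lc2^{-\ell}W^2\,2^{\ell\alpha(1/q+2/D)}\sum_{R\in\cD_k}c_R^2|R|\av hR^{-\alpha}.
\end{align*}
We sum in $k$ by \eqref{energy} and insert the result in \eqref{holder}. By \eqref{W} and \eqref{choice},
\[
\|Z_\ell\|_p^p\lc2^{-\ell\tau}\,2^{\ell(2-p)(\frac1q-\frac12+\frac2D)}\Lambda^p\|f\|_p^p\le2^{-\ell\tau/2}\Lambda^p\|f\|_p^p.
\]
This is summable in $\ell$. The proof of \eqref{sq}, and of Proposition \ref{main}, is complete. \qed

\section{Upper bounds at the endpoint}\label{sec:weak}

Fix $1<p<2$, and put
\[
\eps=\tfrac1{10}\min(p-1,2-p),\qquad q_0=p-\eps/2,\qquad q_1=p+\eps/2.
\]

\begin{lem}\label{level}
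Suppose that $w\ge1$, that $w(I)\le2^\eps w(\hat I)$ whenever $\ell(I)\ge1$, and that
\begin{equation}\label{B}
\sum_{I\in\cI_{\ell,n}}w(I)^2\le B2^{\ell(p-1)}\quad\text{for all }\ell,n.
\end{equation}
Let $\cT_\ell f=\sup_{I\in\cI_\ell}w(I)\cT_If$. Then for $q\in\{q_0,q_1\}$ and $\ell\ge1$,
\[
\|\cT_\ell f\|_q^q\lc B2^{\ell(p-q)}\|f\|_q^q.
\]
\end{lem}

\begin{proof}
Let $w'(J)=2^{-\eps(\ell-\ell(J))}w(J)$ if $\ell(J)\le\ell$, and $w'(J)=0$ otherwise. Since $2\eps\le(q-1)/4$, Proposition \ref{main} applies to $w'$ with exponent $q$. Since $w^q\le w^2$ and $|p-q|<\eps q$,
\[
\Lambda_q(U,w')^q\le B\sum_{\mu=0}^\ell2^{-\eps q(\ell-\mu)}2^{\mu(p-q)}\lc B2^{\ell(p-q)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{rwt}]
We use Bourgain's summation argument \cite{B}. Apply Lemma \ref{level} with $w=1$ and $B\approx\cK_p^*(U)^p$. If $|f|\le\one_E$ and $\lambda>0$, then
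\[
\Big\|\sum_{2^\ell\le1/\lambda}\cT_\ell f\Big\|_{q_0}^{q_0}\lc B\lambda^{q_0-p}|E|,\qquad
\Big\|\sum_{2^\ell>1/\lambda}\cT_\ell f\Big\|_{q_1}^{q_1}\lc B\lambda^{q_1-p}|E|.
\]
By Chebyshev's inequality, $|\{\cT f>2\lambda\}|\lc B\lambda^{-p}|E|$. For general $f$, decompose according to the dyadic size of $|f|$ and use that $L^{p,\infty}$ is normable. This gives $\|\cT f\|_{p,\infty}\lc B^{1/p}\|f\|_{p,1}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{convex}]
Let $u_1,u_2,\dots$ be the sequence listing $U\cap[2^n,2^{n+1})$. Define the integer $\mu(u_i)\ge0$ by
\[
2^{n-\mu(u_i)-1}<|u_{i+1}-u_i|\le2^{n-\mu(u_i)}.
\]
If there is a last term, assign it the value $\mu=0$. At most $3\#\cI_{\mu,n}$ terms have $\mu(u_i)=\mu$. For $I\in\cI_\ell$ let
\[
w(I)=\max_{u\in I\cap U}2^{\eps\min(\ell,|\ell-\mu(u)|)}.
\]
Then $w\ge1$, $w(I)\le2^\eps w(\hat I)$, and
\begin{equation}\label{l1}
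\sum_{I\ni u}w(I)^{-1}\le\sum_{\ell\ge0}\big(2^{-\eps\ell}+2^{-\eps|\ell-\mu(u)|}\big)\lc1,\qquad u\in U.
\end{equation}
We claim that
\begin{equation}\label{conv}
2^{-\ell(p-1)}\sum_{I\in\cI_{\ell,n}}w(I)^2\lc\sum_{\mu\ge0}2^{-\eps|\ell-\mu|}\,2^{-\mu(p-1)}\#\cI_{\mu,n}.
\end{equation}

For each $I\in\cI_{\ell,n}$ choose a point $u_I$ at which the maximum is attained. The intervals with $\mu(u_I)\le\ell$ contribute at most $3\sum_{\mu\le\ell}2^{2\eps(\ell-\mu)}\#\cI_{\mu,n}$ to $\sum_Iw(I)^2$.

Suppose that $\mu(u_I)>\ell$. Let $I'$ be the adjacent interval of length $|I|$, in the direction in which the sequence moves. For at most three $I$, the closure of $I\cup I'$ contains the last term or the limit of the sequence. These contribute at most $3\cdot2^{2\eps\ell}$. For every other $I$, convexity shows that $I'$ is covered by closed intervals with endpoints $u_i,u_{i+1}$ and $\mu(u_i)\ge\mu(u_I)$. Let $V_\mu$ be the union of all intervals with endpoints $u_i,u_{i+1}$ and $\mu(u_i)=\mu$. Then $|V_\mu|\le3\cdot2^{n-\mu}\#\cI_{\mu,n}$ and
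\[
w(I)^2\le2^{\ell-n}\sum_{\mu>\ell}2^{2\eps(\mu-\ell)}|I'\cap V_\mu|.
\]
The intervals $I'$ are disjoint, so these $I$ contribute at most $3\sum_{\mu>\ell}2^{(2\eps-1)(\mu-\ell)}\#\cI_{\mu,n}$. Since $3\eps\le\min(p-1,2-p)$, the three contributions add up to \eqref{conv}.

Put $n=\lfloor\kappa-(b-1)\ell\rfloor$ in \eqref{conv} and sum in $\ell$, first with $\ell-\mu$ fixed. Fixing $\ell-\mu$ only shifts $\kappa$, so we get $\Lambda_p(U,w)\lc\Lambda_p(U)$. By \eqref{l1} a constant multiple of $w$ is admissible. The strong type bounds now follow from Theorem \ref{weights}.

For the weak type bounds, note that \eqref{conv} gives \eqref{B} with $B\approx\cK_p^*(U)^p$, and that $\cT f\lc\sup_\ell\cT_\ell f$ by \eqref{l1}. For each $\ell$ split $f$ at height $2^\ell\lambda$. By Lemma \ref{level},
\begin{align*}
|\{\sup_\ell\cT_\ell f>2\lambda\}|&\lc B\sum_\ell2^{\ell(p-q_0)}\int_{|f|>2^\ell\lambda}\Big(\frac{|f|}\lambda\Big)^{q_0}\\
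&\quad+B\sum_\ell2^{\ell(p-q_1)}\int_{|f|\le2^\ell\lambda}\Big(\frac{|f|}\lambda\Big)^{q_1}.
\end{align*}
Summing the geometric series under the integrals, we obtain the bound $O(B\lambda^{-p}\|f\|_p^p)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

After a linear change of the variable $x_2$ we may assume that $\gamma_b(t)=t^b$ for $t>0$.

\subsection*{The lower bounds in Theorems \ref{rwt}, \ref{convex} and \ref{weights}}
We use the test function of \cite[\S5]{GRSY2} at many scales at once, as is done for spherical means in \cite{SWW97}. Fix $\kappa\in\R$ and a large constant $C$. Let $0\le f\le1$ be smooth, equal to $1$ on $[-\frac14,\frac14]\times[-C2^\kappa,C2^\kappa]$, and supported in the double of this rectangle. Then $\|f\|_p^p\approx\|f\|_{p,1}^p\approx2^\kappa$.

For $\ell\ge0$, $n=\lfloor\kappa-(b-1)\ell\rfloor$ and $u\in U\cap[2^n,2^{n+1})$, let
\[
V_{\ell,u}=\{x:2^\ell\le x_1<2^{\ell+1},\ |x_2-ux_1^b|\le2^{\kappa-2}\}.
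\]
Let $x\in V_{\ell,u}$. Then $f(x-(t,u\gamma_b(t)))$ equals $1$ for $|t-x_1|\le1/4$ and vanishes for $|t-x_1|>1/2$. Hence $M^{(u)}f(x)$ and $H^{(u)}f(x)$ are $\gc2^{-\ell}$.

Choose one $u\in U$ from every second interval of $\cI_{\ell,n}$. The corresponding sets $V_{\ell,u}$ are disjoint, and their union has measure $\gc2^{\ell+\kappa}\#\cI_{\ell,n}$. Using one $\ell$ and a suitable $\kappa$, we see from \eqref{KI} that both $L^{p,1}\to L^{p,\infty}$ norms are $\gc\cK_p^*(U)$. The sets for different $\ell$ are also disjoint. Summing in $\ell$, we see that both $L^p\to L^p$ norms are $\gc\Lambda_p(U)$.

It remains to show that $\|\cH^U\|_{L^{p,1}\to L^{p,\infty}}\gc\sqrt{\log\fN(U)}$. We interpolate, as in the first remark after Theorem 1.1 of \cite{GRSY1}. For finite $U'\subset U$, the Marcinkiewicz theorem gives $\vartheta=\vartheta(p)\in(0,1)$ with
\[
\|\cH^{U'}\|_{L^3\to L^3}\lc\|\cH^{U'}\|_{L^{p,1}\to L^{p,\infty}}^\vartheta\|\cH^{U'}\|_{L^4\to L^4}^{1-\vartheta}.
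\]
Apply \eqref{plarge} with exponents $3$ and $4$, and take the supremum over $U'$. Since the strong and weak type norms dominate the restricted weak type norm, all the lower bounds follow.

\subsection*{Proof of Theorem \ref{counter}}
We place mass at $L$ scales near a Cantor set whose digits complement those of the parameter set. This idea is used in \cite[\S8.2]{STW} for a related maximal operator. In our setting the digits must match after a nonlinear change of variable, whose derivative has to be within $1/L$ of $1$. We shall arrange this on an arc of length about $L^{-1/2}$. Part of the resulting loss is recovered by stretching the test function along that arc.

Let $L\ge3$, $\eta=1/L$ and $\theta=c_0L^{-1/2}$, where $c_0>0$ is a small constant depending on $b$. Let $m\ge L$ be an integer and $\rho=m^{-1/(p-1)}$. Since $p<2$, we can take $m$ so large that $m\rho\le\theta^2$. Define
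\[
E=\Big\{1+\sum_{k=1}^La_k\rho^k:\ a_k\in\{0,1,\dots,m\}\Big\}\subset[1,1+2m\rho].
\]
We shall show, with constants independent of $L$ and $m$, that
\begin{gather}
N(E,\delta)\lc\delta^{1-p},\qquad0<\delta\le1,\label{coverE}\\
\|\cM^E\|_{L^p\to L^{p,\infty}}^p\gc L^{(3p-4)/2},\qquad\|\cH^E\|_{L^p\to L^{p,\infty}}^p\gc L^{(3p-4)/2}.\label{blow}
\end{gather}

\emph{Covering numbers.} For $0\le k\le L$ the set $E$ is covered by $(m+1)^k\le3m^k=3\rho^{k(1-p)}$ intervals of length $2m\rho^{k+1}$. For $k=L$ these intervals can be taken to be points. This gives \eqref{coverE} when $2m\rho^{k+1}\le\delta\le\rho^k$, and when $\delta\le\rho^L$. In the remaining ranges $\rho^k\le\delta\le2m\rho^k$, $1\le k\le L$, it gives
\[
N(E,\delta)\lc m^k\rho^k/\delta=\delta^{1-p}(\rho^k/\delta)^{2-p}\le\delta^{1-p}.
\]

\emph{The change of variable.} Let $v=(b-1)^{-1}(1,1)$ and
\[
X=\{x:|x_1-1|\le\theta,\ 1\le x_2x_1^{-b}\le1+m\rho\},
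\]
so that $|X|\approx\theta m\rho$. For $x\in X$ and $0\le z\le4\rho$ put
\[
\phi_x(z)=\frac{x_2-zv_2}{(x_1-zv_1)^b}.
\]
This is the value of $u$ for which the curve $t\mapsto x-(t,ut^b)$ passes through $zv$. With $t=x_1-zv_1$ we have
\[
\phi_x'(z)=\frac{b\,\phi_x(z)\,t^{-1}-t^{-b}}{b-1}.
\]
Here $\phi_x(z)=1+O(\theta^2)$ and $t=1+O(\theta)$. The function $(bt^{-1}-t^{-b})/(b-1)$ has value $1$ and derivative $0$ at $t=1$. So $\phi_x'=1+O(\theta^2)$, and for small $c_0$,
\begin{equation}\label{deriv}
1-\eta\le\phi_x'(z)\le1+\eta,\qquad x\in X,\quad0\le z\le4\rho.
\end{equation}

\emph{Choice of digits.} Let $d_k=m\rho^{k+1}/(1+\eta)$. Fix $x\in X$ and start with $z_0=0$, $u_0=1$. For $k=1,\dots,L$ we construct $u_k$ and $z_k$, maintaining the inequalities
\begin{equation}\label{inv}
0\le\phi_x(z_k)-u_k\le m\rho^{k+1},\qquad0\le z_k\le2\sum_{i=1}^k\rho^i.
\end{equation}
They hold for $k=0$. If they hold for $k-1$, there is $a_k\in\{0,\dots,m\}$ such that $u_k=u_{k-1}+a_k\rho^k$ satisfies
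\[
0\le u_k-\phi_x(z_{k-1})<\rho^k.
\]
Let $n_k\ge0$ be the least integer with $\phi_x(z_{k-1}+n_kd_k)\ge u_k$, and put $z_k=z_{k-1}+n_kd_k$. By \eqref{deriv} this integer exists and satisfies
\[
n_kd_k\le\frac{\rho^k}{1-\eta}+d_k\le2\rho^k.
\]
By minimality, $\phi_x(z_k)-u_k\le(1+\eta)d_k=m\rho^{k+1}$. Thus \eqref{inv} holds for $k$.

The number of possible values of $n_k$ is at most
\[
\frac{1+\eta}{(1-\eta)m\rho}+2\le\frac{1+5\eta}{m\rho}.
\]
Hence $z_k$ belongs to a set $\mathcal Z_k\subset[0,4\rho]$ which does not depend on $x$. Since $\eta=1/L$,
\begin{equation}\label{Zk}
\#\mathcal Z_k\le e^5(m\rho)^{-k},\qquad0\le k\le L.
\end{equation}
The parameter $u=u_L$ belongs to $E$. Since $u_L-u_k\le2m\rho^{k+1}\le\rho^k$, it satisfies
\begin{equation}\label{close}
|u-\phi_x(z_{k-1})|\le2\rho^k\quad\text{for all }k=1,\dots,L.
\end{equation}

\emph{The test function.} With a large constant $C_1$, let
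\[
\Pi_k=\{y:|y_1|\le\rho^k/\theta,\ |y_2-by_1|\le C_1\rho^k\},\qquad
\Omega_k=\bigcup_{z\in\mathcal Z_{k-1}}(zv+\Pi_k),
\]
and set $f=\sum_{k=1}^L\theta\rho^{-k}\one_{\Omega_k}$. The heights increase geometrically, so $f\le2\max_k\theta\rho^{-k}\one_{\Omega_k}$. By \eqref{Zk} and $m=\rho^{1-p}$,
\[
\|f\|_p^p\lc\sum_{k=1}^L\theta^p\rho^{-kp}(m\rho)^{1-k}\frac{\rho^{2k}}\theta=L\theta^{p-1}m\rho.
\]

Let $x\in X$, and let $u$ and $z_k$ be as above. Put $t_k=x_1-z_{k-1}v_1$. For $|t-t_k|\le\rho^k/\theta$ consider $y=x-(t,ut^b)-z_{k-1}v$. Then
\[
y_1=t_k-t,\qquad y_2=(\phi_x(z_{k-1})-u)t_k^b+u(t_k^b-t^b).
\]
Since $u$, $t$ and $t_k$ are all $1+O(\theta)$, \eqref{close} gives $|y_2-by_1|\lc\rho^k+\theta|y_1|\le2\rho^k$. Thus $y\in\Pi_k$ if $C_1$ is large enough. Adding the contributions of all $k$, we find
\[
\int f(x-(t,u\gamma_b(t)))\,dt\ge2L.
\]
The integrand vanishes unless $1/2\le t\le2$, because $f$ is supported where $|y_1|\lc\theta$. Hence $\cM^Ef\ge L$ and $\cH^Ef\ge L$ on $X$. This remains true if $f$ is replaced by a smooth majorant with comparable norm and slightly larger support. Therefore both quantities in \eqref{blow} are
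\[
\gc\frac{L^p\,\theta m\rho}{L\theta^{p-1}m\rho}=L^{p-1}\theta^{2-p}\approx L^{(3p-4)/2}.
\]

\emph{The set $U$.} Let $E_L$ be the set constructed with parameters $m_L,\rho_L$. Choose $m_L$ increasing so fast that $m_{L+1}\ge2m_L$ and $2m_{L+1}\rho_{L+1}\le\rho_L^L$. Let $U=\bigcup_{L\ge3}E_L$. This set is countable and compact.

Given $0<\delta\le1$, let $L\ge3$ be least with $2m_{L+1}\rho_{L+1}\le\delta$. All $E_{L'}$ with $L'>L$ lie in $[1,1+\delta]$. If $L>3$ then $\delta<\rho_{L-1}^{L-1}$, and so
\[
\sum_{L'<L}\#E_{L'}\lc m_{L-1}^{L-1}\le\delta^{1-p}.
\]
Together with \eqref{coverE} for $E_L$, this gives $N(U,\delta)\lc\delta^{1-p}$. Since $p>4/3$, \eqref{blow} shows that $\cM^U$ and $\cH^U$ are not of weak type $(p,p)$.

\emph{Circular means.} Keep the sets $E$ and $U$, and take instead
\begin{gather*}
v=(-1,0),\qquad\phi_x(z)=|x-zv|,\\
X=\{x:1\le|x|\le1+m\rho,\ |\arg x|\le\theta\},\\
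\Pi_k=\{y:|y_1|\le C_1\rho^k,\ |y_2|\le C_1\rho^k/\theta\}.
\end{gather*}
Then $\phi_x'(z)=\cos\arg(x-zv)=1+O(\theta^2)$. So \eqref{deriv} holds, and the choice of digits and the bound for $\|f\|_p$ are unchanged.

Let $e_k$ be the unit vector in the direction of $x-z_{k-1}v$. If $e$ is a unit vector with $|e-e_k|\le\rho^k/\theta$, then
\[
x-ue-z_{k-1}v=(\phi_x(z_{k-1})-u)e_k+u(e_k-e).
\]
This point lies in $\Pi_k$, by \eqref{close} and because $e$ and $e_k$ have arguments $O(\theta)$. Hence the mean of $f$ over the circle with center $x$ and radius $u$ is $\gc L$. The lower bound \eqref{blow} therefore also holds for the circular maximal operator with radii in $E$. This completes the proof. \qed

\end{document}
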